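\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\cSq}{\overline{\mathrm{Sq}}{}}

\begin{document}

\title{$f$-vectors of Simplicial Posets that are Even Dimensional Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
S. Murai characterized the $h$-vectors of simplicial posets that are closed manifolds of odd dimension.
We study even dimensions, where the parity of the Euler characteristic creates new obstructions.
We prove that a closed manifold of dimension $6$, $14$, $30$ or $62$ with odd Euler characteristic has nonzero mod $2$ homology in every degree.
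Together with a connected sum construction, this characterizes the $h$-vectors of simplicial cell decompositions of closed manifolds in these dimensions.
It also shows that, in these dimensions, real projective space minimizes every face number among manifolds of odd Euler characteristic.
The construction further settles dimension four, and every even dimension when the Euler characteristic is even.
\end{abstract}

\section{Introduction}

A finite poset $P$ with a least element $\hat{0}$ is \emph{simplicial} if all of its intervals $[\hat{0},p]$ are Boolean lattices.
Such a poset records the faces of a regular CW-complex whose closed cells are simplices \cite{Bjorner}, and we write $|P|$ for the underlying space.
When $|P|$ is homeomorphic to $M$ we call $P$ a \emph{simplicial cell decomposition} of $M$.
All manifolds in this paper are closed, connected topological manifolds. They need not be orientable.

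Suppose that $|P|$ has dimension $n$, and put $d=n+1$.
Let $f_i(P)$ count the cells of dimension $i$, with $f_{-1}(P)=1$.
The \emph{$h$-vector} $h(P)=(h_0,\ldots,h_d)$ carries the same information as these numbers and is defined by
\[
\sum_{i=0}^d h_i x^i=\sum_{i=0}^d f_{i-1}x^i(1-x)^{d-i}.
\]
Its last entry is $h_d=(-1)^{n}(\chi-1)$, where $\chi$ is the Euler characteristic of $|P|$.

The model for results on these vectors is the following theorem.
Stanley \cite{Stanley} constructed the spheres, and Masuda \cite{Masuda} proved that the parity condition is necessary.

\begin{thm}\label{T:Spheres}
A vector $(h_0,\ldots,h_d)$ of non-negative integers is the $h$-vector of a simplicial cell decomposition of $S^{d-1}$ exactly when $h_0=1$, $h_i=h_{d-i}$ for all $i$, and the sum of the entries is even whenever one of them is zero.
\end{thm}

Novik and Swartz \cite{NS} bounded the $h$-vector of a Buchsbaum simplicial poset from below in terms of its Betti numbers, and Browder and Klee \cite{BK} showed that these bounds characterize Buchsbaum posets.
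The examples of Browder and Klee are in general not manifolds.
For manifolds the closest work is that of Murai \cite{Murai}, who found decompositions of products of two spheres that attain the Novik--Swartz bounds.
As a consequence he characterized the $h$-vectors of all simplicial posets that are manifolds of odd dimension \cite[Theorem 7.2]{Murai}.

To our knowledge the corresponding problem in even dimensions greater than two has remained open.
A connected sum of products of two spheres always has even Euler characteristic, so these manifolds no longer supply all of the required examples.
We solve the problem in dimensions $4$, $6$, $14$, $30$ and $62$, and in every even dimension for manifolds of even Euler characteristic.
The case of even Euler characteristic is a direct adaptation of Murai's method.
The main new step is a set of necessary conditions forced by an odd Euler characteristic.
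We do not solve the problem for odd Euler characteristic in the other dimensions.
There we give necessary inequalities and sufficient inequalities whose right-hand sides differ by one.

Section \ref{S:Background} collects the results that we use.
In section \ref{S:Inequalities} we attach to an $h$-vector integers $s_1,\ldots,s_{n/2}$ that bound the Betti numbers of any manifold having that $h$-vector.
Section \ref{S:Parity} uses Wu classes to show that an odd Euler characteristic forces a range of Betti numbers to be positive.
In section \ref{S:Constructions} we build manifolds with prescribed $h$-vectors.
Section \ref{S:Summary} combines the two directions and describes what is left open.

\section{Notation and Background}\label{S:Background}

From now on $n=2m\geq 4$ and $d=2m+1$.
Homology and cohomology have coefficients in $\F_2$, and $\beta_i=\dim H_i(M)$.
Poincar\'e duality gives $\beta_i=\beta_{n-i}$, so $\chi(M)\equiv\beta_m \pmod 2$.

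\subsection{Known Conditions on the $h$-vector}

For an $n$-manifold $M$ define
\[
b_j=\sum_{l=1}^{j-1}(-1)^{j-1-l}\beta_l \qquad (1\leq j\leq n).
\]
These numbers are determined by
\begin{equation}\label{E:b}
b_1=0,\qquad b_j+b_{j+1}=\beta_j \quad (1\leq j<n).
\end{equation}
The first statement below is the Dehn--Sommerville relation for simplicial posets (see \cite[Section 8]{MMP}), written using $\chi=h_d+1$.
The second is due to Novik and Swartz \cite[Theorem 6.4]{NS}.

\begin{thm}\label{T:Known}
If $P$ is a simplicial cell decomposition of an $n$-manifold, then
\begin{equation}\label{E:DS}
h_{d-i}-h_i=(-1)^i\binom{d}{i}(h_d-1) \qquad (0\leq i\leq d)
\end{equation}
and
\begin{equation}\label{E:NS}
h_j\geq\binom{d}{j}b_j \qquad (1\leq j\leq n).
\end{equation}
\end{thm}

We call $P$ \emph{lean} if equality holds in (\ref{E:NS}) for every $j$.
In the notation of \cite{Murai}, this says that $h''(P)=(1,0,\ldots,0,1)$ over $\F_2$.

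\begin{thm}[{Murai \cite[Theorem 1.2]{Murai}}]\label{T:Products}
For $1\leq i\leq n-1$ the manifold $S^i\times S^{n-i}$ has a lean decomposition.
\end{thm}

\subsection{Connected Sums}

Let $P$ and $P'$ be decompositions of $n$-manifolds.
Deleting the interior of one facet from each and identifying the two boundaries gives a decomposition $P\#P'$ of a connected sum.
Let $\Sigma$ be the sphere made of two $n$-simplices with a common boundary, so that $h(\Sigma)=(1,0,\ldots,0,1)$.
Counting cells gives
\begin{equation}\label{E:Sum}
f_i(P\#P')=f_i(P)+f_i(P')-f_i(\Sigma),\qquad h(P\#P')=h(P)+h(P')-h(\Sigma).
\end{equation}
The numbers $\beta_1,\ldots,\beta_{n-1}$ add under connected sum.
Hence a connected sum of lean decompositions is lean (compare \cite[Lemma 3.1]{Murai}).

\subsection{Steenrod Squares and Wu Classes}

We use the Cartan formula, the Adem relations, and the facts that $\Sq^i x=x^2$ for $i=\deg x$ and $\Sq^i x=0$ for $i>\deg x$.
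The total square $\Sq=\sum_i\Sq^i$ is a ring homomorphism, and in particular
\begin{equation}\label{E:Squares}
(\Sq^i x)^2=\Sq^{2i}(x^2).
\end{equation}
Write $\cSq^i$ for the image of $\Sq^i$ under the canonical anti-automorphism of the Steenrod algebra.
The operations $\cSq^i$ also satisfy the Cartan formula.
Davis \cite{Davis} proved that
\begin{equation}\label{E:Davis}
\cSq^{2k+1}=\Sq^{k+1}\,\cSq^{k} \qquad \mbox{when } k=2^r-1.
\end{equation}
We also need the Milnor operation $Q=\Sq^3+\Sq^2\Sq^1$.
It is a derivation and satisfies $Q^2=0$ \cite{Milnor}.

The \emph{Wu class} $v_i\in H^i(M)$ is defined by $v_ix=\Sq^ix$ for all $x\in H^{n-i}(M)$.
Let $U$ be the Thom class of the Spivak normal fibration of $M$.
The reduced cohomology of the Thom space is a free $H^*(M)$-module on $U$, and
\begin{equation}\label{E:Thom}
\Sq^iU=w_iU,\qquad \cSq^iU=v_iU
\end{equation}
(see \cite[Chapter III]{Browder}).
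The first equation defines $w_i$, so these are the \emph{normal} Stiefel--Whitney classes.

Finally, we recall the standard fact that
\begin{equation}\label{E:Euler}
\chi(M) \mbox{ is odd if and only if } v_m^2\neq0.
\end{equation}
Indeed, the cup product form on $H^m(M)$ is an orthogonal sum of rank one forms and hyperbolic planes.
Since $v_mx=x^2$ for every $x\in H^m(M)$, the class $v_m$ is the sum of the generators of the rank one summands.
So $v_m^2$ evaluates to $\beta_m$ modulo $2$.

\section{Inequalities Relating the $h$-vector and the Betti Numbers}\label{S:Inequalities}

Our goal is a description of the $h$-vectors that makes no reference to Betti numbers.
Call $\mathbf{h}=(h_0,\ldots,h_d)\in\Z^{d+1}$ \emph{admissible} if $h_0=1$, $h_1\geq0$, and (\ref{E:DS}) holds.
For an admissible vector put
\[
q_1=0,\qquad q_j=\left\lfloor h_j\Big/\binom{d}{j}\right\rfloor \quad (2\leq j\leq m+1),
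\]
and
\[
s_j=q_j+q_{j+1}\quad (1\leq j\leq m).
\]
Let $\epsilon=1$ if $h_d$ is even and $\epsilon=0$ if $h_d$ is odd.
Thus $\epsilon$ is the parity of the Euler characteristic of any manifold with $h$-vector $\mathbf{h}$.
Since $\binom{d}{m}=\binom{d}{m+1}$, the case $i=m$ of (\ref{E:DS}) gives $q_{m+1}=q_m+(-1)^m(h_d-1)$.
Therefore
\begin{equation}\label{E:sm}
s_m\equiv\epsilon \pmod 2.
\end{equation}

\begin{prop}\label{T:Basic}
Let $P$ be a simplicial cell decomposition of an $n$-manifold.
Then $h(P)$ is admissible, and $s_j\geq\beta_j$ for $1\leq j\leq m$.
\end{prop}

\begin{proof}
Admissibility follows from (\ref{E:DS}) and the case $j=1$ of (\ref{E:NS}).
The $b_j$ are integers, so (\ref{E:NS}) gives $q_j\geq b_j$ for $2\leq j\leq m+1$.
Also $q_1=b_1=0$.
Adding consecutive inequalities and using (\ref{E:b}) gives the result.
\end{proof}

\section{Conditions from the Parity of the Euler Characteristic}\label{S:Parity}

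In this section we show that, in suitable dimensions, one vanishing Betti number forces the Euler characteristic to be even.
Related parity results for manifolds with vanishing low Stiefel--Whitney classes were proved by Hoekzema \cite{Hoekzema}, also by decomposing $\Sq^m$ with the Adem relations.
We need to exclude the vanishing of a single cohomology group, whose degree may be large.
To do this we factor a Wu class and examine the degrees of the partial products of its square.

\subsection{Passing to a Smaller Wu Class}

\begin{lemma}\label{L:Smaller}
Let $k=2^r-1$ with $r\geq1$, and suppose $m\equiv k\pmod{2^r}$.
If $M$ is a $2m$-manifold with odd Euler characteristic, then $v_k^2\neq0$.
\end{lemma}

\begin{proof}
If $m=k$ this is (\ref{E:Euler}).
Otherwise $c=m-k$ is a positive multiple of $2^r$, and the Adem relation reads
\[
\Sq^k\Sq^c=\sum_{0\leq i\leq k/2}\binom{c-1-i}{k-2i}\Sq^{m-i}\Sq^i.
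\]
The last $r$ binary digits of $c-1-i$ are those of $k-i$.
By Lucas' theorem the coefficient for $i=0$ is odd.
For $i>0$, let $2^l$ be the largest power of two dividing $i$.
The binary digit in position $l$ is $0$ in $k-i$ and is $1$ in $k-2i$, so the coefficient is even.
Thus $\Sq^m=\Sq^k\Sq^c$, and so $\cSq^m=\cSq^c\,\cSq^k$.
Applying this to $U$ and using (\ref{E:Thom}) and the Cartan formula, we obtain
\[
v_m=\sum_{i=0}^c(\cSq^iv_k)\,v_{c-i}.
\]

Suppose $v_k^2=0$.
Repeated use of (\ref{E:Squares}) shows that $(\theta v_k)^2=0$ for every Steenrod operation $\theta$.
Squaring is additive in characteristic two, so $v_m^2=0$.
This contradicts (\ref{E:Euler}).
\end{proof}

\subsection{Complete Products}

Call a product $x_1\cdots x_p$ of homogeneous classes of positive degrees $\lambda_1,\ldots,\lambda_p$ \emph{complete} if its factors can be ordered so that
\begin{equation}\label{E:Complete}
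\lambda_i\leq1+2(\lambda_1+\cdots+\lambda_{i-1})\qquad(1\leq i\leq p).
\end{equation}
This is the condition from Bachet's classical problem of weighing with a two-pan balance.

\begin{lemma}\label{L:Complete}
Let $x\in H^k(M)$ be a sum of complete products of degree $k$.
If $x^2\neq0$, then $H^j(M)\neq0$ for $0\leq j\leq2k$.
\end{lemma}

\begin{proof}
One of the summands $x_1\cdots x_p$ has nonzero square.
Hence $x_1^{e_1}\cdots x_p^{e_p}\neq0$ for all $e_i\in\{0,1,2\}$.
It suffices to show that the degrees $\sum e_i\lambda_i$ take every value from $0$ to $2k$.
Put $\sigma=\lambda_1+\cdots+\lambda_{i-1}$, and assume inductively that the first $i-1$ factors give every integer in $[0,2\sigma]$.
The first $i$ factors then give the integers in this interval and in its translates by $\lambda_i$ and $2\lambda_i$.
Since $\lambda_i\leq2\sigma+1$, these are all of the integers in $[0,2\sigma+2\lambda_i]$.
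\end{proof}

\subsection{The Classes $v_1$, $v_3$ and $v_7$}

Applying (\ref{E:Davis}) to $U$ gives the recursion
\begin{equation}\label{E:Recursion}
v_{2k+1}=\sum_{i=0}^{k}(\Sq^iv_k)\,w_{k+1-i}\qquad(k=2^r-1).
\end{equation}
There is no term with $i=k+1$ because $v_k$ has degree $k$.
Define
\[
a=w_1,\qquad y=w_2+a^2,\qquad u=\Sq^1y,\qquad t=\Sq^2u,
\]
which have degrees $1$, $2$, $3$ and $5$.

\begin{lemma}\label{L:Small}
There is a class $z\in H^4(M)$ such that
\[
v_1=a,\qquad v_3=ay,\qquad v_7=ayz+au^2.
\]
In particular, each of these Wu classes is a sum of complete products.
\end{lemma}

\begin{proof}
Since $\cSq^1=\Sq^1$ we have $v_1=a$, and then (\ref{E:Recursion}) gives $v_3=aw_2+a^3=ay$.
By the Cartan formula,
\[
\Sq^1(ay)=a^2y+au,\qquad \Sq^2(ay)=ay^2+a^2u,\qquad \Sq^3(ay)=a^2y^2.
\]
A second use of (\ref{E:Recursion}) gives
\[
v_7=ayw_4+(a^2y+au)w_3+(ay^2+a^2u)w_2+a^3y^2.
\]
Note that $u=\Sq^1w_2$.
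Applying the relation $\Sq^3=\Sq^1\Sq^2$ to $U$ shows that $w_3=u+aw_2$.
Hence $auw_3+a^2uw_2=au^2$, and the formula for $v_7$ holds with $z=w_4+aw_3+yw_2+a^2y$.
The degree sequences $(1)$, $(1,2)$, $(1,2,4)$ and $(1,3,3)$ all satisfy (\ref{E:Complete}).
\end{proof}

\subsection{The Class $v_{15}$}

At the next step one product in the expansion is not complete.
We handle it with the derivation $Q$.

\begin{lemma}\label{L:Fifteen}
If $v_{15}^2\neq0$, then $H^j(M)\neq0$ for $0\leq j\leq30$.
\end{lemma}

\begin{proof}
We first show that $v_{15}+at^2w_4$ is a sum of complete products.
Since $\Sq^1u=\Sq^1\Sq^1y=0$, we have
\[
\Sq(a)=a+a^2,\qquad \Sq(y)=y+u+y^2,\qquad \Sq(u^2)=u^2+t^2+u^4.
\]
Substitute $v_7=ayz+au^2$ into (\ref{E:Recursion}).
Every resulting term has degree $15$ and contains a factor $W=w_{8-i}$ with $1\leq\deg W\leq8$.

The terms coming from $ayz$ have the form $AYZW$, where
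\[
A\in\{a,a^2\},\qquad Y\in\{y,u,y^2\},\qquad Z=\Sq^lz \quad(0\leq l\leq4).
\]
List the factors of $A$ first, then those of $Y$, and then $Z$ and $W$ in order of increasing degree.
The factors of $AY$ satisfy (\ref{E:Complete}) and have total degree at least $3$.
So the smaller of $\deg Z$ and $\deg W$ is at most $6$, which is allowed by (\ref{E:Complete}).
The larger is at most $8$, and it is preceded by factors of total degree at least $7$.
All of these terms are therefore complete.

The terms coming from $au^2$ are
\[
Au^2W,\qquad Au^4W,\qquad a^2t^2w_3,\qquad \mbox{and one copy of } at^2w_4.
\]
The first two kinds are complete in the order written.
The third is complete in the order $a,a,w_3,t,t$.
This proves the assertion about $v_{15}+at^2w_4$.

If $(v_{15}+at^2w_4)^2\neq0$, we are done by Lemma \ref{L:Complete}.
Otherwise
\[
a^2t^4w_4^2=v_{15}^2\neq0.
\]
Then $a^{e_1}w_4^{e_2}t^{e_3}\neq0$ for $0\leq e_1,e_2\leq2$ and $0\leq e_3\leq4$.
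The numbers $4e_2+5e_3$ are
\[
0,\ 4,\ 5,\ 8,\ 9,\ 10,\ 13,\ 14,\ 15,\ 18,\ 19,\ 20,\ 23,\ 24,\ 28.
\]
Adding $e_1$ gives every degree from $0$ to $30$ except $3$ and $27$.

Since $t=\Sq^2u$ is nonzero, $u$ is a nonzero class of degree $3$.
Next, $\Sq^3y=0$ because $y$ has degree $2$, so $Qy=t$ and $Qt=Q^2y=0$.
A derivation vanishes on squares in characteristic two, and hence
\[
Q(a^2w_4^2\,y\,t^3)=a^2w_4^2\,t^4\neq0.
\]
So $a^2w_4^2yt^3$ is a nonzero class of degree $27$.
\end{proof}

\begin{thm}\label{T:Betti}
Let $M$ be an $n$-manifold with odd Euler characteristic.
If $1\leq r\leq4$ and $n\equiv-2\pmod{2^{r+1}}$, then $\beta_j\geq1$ for $0\leq j\leq2^{r+1}-2$.
If $n\in\{6,14,30,62\}$, then $\beta_j\geq1$ for all $0\leq j\leq n$.
\end{thm}

\begin{proof}
Put $k=2^r-1$.
The congruence says that $m\equiv k\pmod{2^r}$, so $v_k^2\neq0$ by Lemma \ref{L:Smaller}.
The first statement now follows from Lemmas \ref{L:Complete} and \ref{L:Small} when $r\leq3$, and from Lemma \ref{L:Fifteen} when $r=4$.

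The dimensions in the second statement are $n=2^{r+2}-2$ for $1\leq r\leq4$.
For these, the first statement covers all $j\leq m-1$.
The number $\beta_m$ is odd, and Poincar\'e duality covers $j>m$.
\end{proof}

\section{Constructions}\label{S:Constructions}

Besides Murai's products of spheres we use two known decompositions with odd Euler characteristic.

\begin{lemma}\label{L:Blocks}
The space $\RP^n$ has a lean decomposition with $f_i=2^i\binom{d}{i+1}$ for $0\leq i\leq n$.
The space $\CP^2$ has a lean decomposition.
\end{lemma}

\begin{proof}
Divide the boundary of the $d$-dimensional cross-polytope by the antipodal map (compare \cite[Theorem 7.1]{Murai}).
Each face is disjoint from its antipode, so the quotient is a simplicial cell decomposition of $\RP^n$ with the stated face numbers.
Its $h$-polynomial is $\frac12\left((1+x)^d+(1-x)^d\right)$.
All Betti numbers of $\RP^n$ equal one, so $b_j=1$ for even $j$ and $b_j=0$ for odd $j$.
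Hence this decomposition is lean.

Gagliardi's crystallization of $\CP^2$ \cite{Gagliardi} is a simplicial cell decomposition with five vertices and eight facets.
Thus $h_1=0$, $h_5=2$ and $\sum h_i=8$.
Together with (\ref{E:DS}) this gives the $h$-vector $(1,0,0,10,-5,2)$.
Since $(b_1,b_2,b_3,b_4)=(0,0,1,-1)$, this decomposition is also lean.
\end{proof}

The next proof follows Murai's method for odd dimensions.
We first choose a lean manifold with the largest Betti numbers that Proposition \ref{T:Basic} permits, and then correct the remainders with a sphere.

\begin{thm}\label{T:Construction}
Let $\mathbf{h}$ be admissible, with $s_j\geq0$ for $1\leq j\leq m$.
In each of the following cases $\mathbf{h}$ is the $h$-vector of a simplicial cell decomposition of an $n$-manifold.
\begin{enumerate}
\item $\epsilon=0$. Here the manifold can be taken to be orientable.
\item $\epsilon=1$ and $s_j\geq1$ for $1\leq j\leq m$. Here the decomposition can be taken to have the poset for $\RP^n$ from Lemma \ref{L:Blocks} as a connected summand.
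\item $\epsilon=1$ and $n=4$.
\end{enumerate}
\end{thm}

\begin{proof}
In the three cases let $P_0$ be, respectively, the sphere $\Sigma$, the lean decomposition of $\RP^n$, and the lean decomposition of $\CP^2$.
Put $e_j=s_j-\beta_j(|P_0|)$ for $1\leq j\leq m$.
By the hypotheses and (\ref{E:sm}), all of the $e_j$ are non-negative and $e_m$ is even.

Using Theorem \ref{T:Products}, form the connected sum $P_1$ of $P_0$ with $e_j$ lean copies of $S^j\times S^{n-j}$ for each $j<m$ and with $e_m/2$ lean copies of $S^m\times S^m$.
Then $P_1$ is lean, and its Betti numbers are $\beta_j=s_j$ for $1\leq j\leq m$.
Comparing (\ref{E:b}) with the definition of $s_j$ shows inductively that $b_j=q_j$ for $1\leq j\leq m+1$.
Therefore
\[
h_j(P_1)=\binom{d}{j}q_j\qquad(1\leq j\leq m+1).
\]

Let $\rho_j=h_j-\binom{d}{j}q_j$ for $1\leq j\leq m+1$.
We have $\rho_1=h_1\geq0$, and the other $\rho_j$ are non-negative by the definition of $q_j$.
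Equation (\ref{E:DS}) gives $h_{m+1}\equiv h_m$ modulo $\binom{d}{m}$, so $\rho_{m+1}=\rho_m$.
The vector
\[
(1,\rho_1,\ldots,\rho_m,\rho_m,\ldots,\rho_1,1)
\]
is symmetric and has even sum.
By Theorem \ref{T:Spheres} it is the $h$-vector of a decomposition $S$ of the $n$-sphere.

By (\ref{E:Sum}), the vectors $h(P_1\#S)$ and $\mathbf{h}$ agree in positions $0$ through $m+1$, and both satisfy (\ref{E:DS}).
The case $i=m$ of that equation shows that they have the same last entry.
The other cases then show that they are equal.
In the first case of the theorem every summand is orientable.
\end{proof}

\section{A Summary of Known Conditions}\label{S:Summary}

We now match the necessary conditions of sections \ref{S:Inequalities} and \ref{S:Parity} with the construction.

\begin{thm}[Dimensions 6, 14, 30 and 62]\label{T:Main}
Let $n=2m\in\{6,14,30,62\}$ and $d=n+1$.
A vector $\mathbf{h}\in\Z^{d+1}$ is the $h$-vector of a simplicial cell decomposition of a closed $n$-manifold if and only if the following all hold, where $\epsilon\in\{0,1\}$ is the parity of $h_d+1$.
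\begin{enumerate}
\item $h_0=1$ and $h_{d-i}-h_i=(-1)^i\binom{d}{i}(h_d-1)$ for $0\leq i\leq d$.
\item $h_1\geq0$ and $h_2\geq\epsilon\binom{d}{2}$.
\item $\left\lfloor h_j\big/\binom{d}{j}\right\rfloor+\left\lfloor h_{j+1}\big/\binom{d}{j+1}\right\rfloor\geq\epsilon$ for $2\leq j\leq m$.
\end{enumerate}
\end{thm}

\begin{proof}
The conditions say that $\mathbf{h}$ is admissible and that $s_j\geq\epsilon$ for $1\leq j\leq m$.
Proposition \ref{T:Basic} gives $s_j\geq\beta_j$, and Theorem \ref{T:Betti} gives $\beta_j\geq\epsilon$.
This proves necessity.
Sufficiency follows from the first two cases of Theorem \ref{T:Construction}.
\end{proof}

\begin{cor}\label{T:Minimal}
Let $n\in\{6,14,30,62\}$, and let $P$ be a simplicial cell decomposition of a closed $n$-manifold with odd Euler characteristic.
Then $f_i(P)\geq2^i\binom{n+1}{i+1}$ for $0\leq i\leq n$.
In particular, $P$ has at least $2^n$ facets.
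A single decomposition of $\RP^n$ attains all of these bounds.
\end{cor}

\begin{proof}
By Theorem \ref{T:Main} and the second case of Theorem \ref{T:Construction}, $P$ has the same face numbers as some $P_0\#P'$, where $P_0$ is the lean decomposition of $\RP^n$.
The closed manifold $P'$ has at least two facets, so $f_i(P')\geq f_i(\Sigma)$ for all $i$.
Now (\ref{E:Sum}) gives $f_i(P)\geq f_i(P_0)$.
\end{proof}

\begin{prop}[Dimension 4]\label{T:Four}
A vector $(1,h_1,\ldots,h_5)\in\Z^6$ is the $h$-vector of a simplicial cell decomposition of a closed $4$-manifold if and only if the following all hold.
\begin{enumerate}
\item $h_4=h_1-5(h_5-1)$ and $h_3=h_2+10(h_5-1)$.
\item $h_1\geq0$ and $h_2\geq0$.
\item $2\lfloor h_2/10\rfloor+h_5\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
The conditions say that the vector is admissible and that $s_1,s_2\geq0$.
They are necessary by Proposition \ref{T:Basic}, and sufficient by the first and third cases of Theorem \ref{T:Construction}.
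\end{proof}

\begin{prop}[Even Euler characteristic]\label{T:Even}
Let $n=2m\geq4$.
A vector $\mathbf{h}\in\Z^{d+1}$ is the $h$-vector of a simplicial cell decomposition of a closed $n$-manifold with even Euler characteristic if and only if it is admissible, $h_d$ is odd, and $s_j\geq0$ for $1\leq j\leq m$.
When $n\equiv2\pmod4$, the same conditions characterize the $h$-vectors of decompositions of closed orientable $n$-manifolds.
\end{prop}

\begin{proof}
The first statement combines Proposition \ref{T:Basic} with the first case of Theorem \ref{T:Construction}, which produces orientable manifolds.
An orientable manifold of dimension $n\equiv2\pmod4$ has a skew-symmetric rational intersection form, so its Euler characteristic is even.
This gives the second statement.
\end{proof}

For admissible vectors with $\epsilon=1$ in the remaining dimensions, the inequalities $s_j\geq0$ are necessary and the inequalities $s_j\geq1$ are sufficient.
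Theorem \ref{T:Betti} shows that some of the latter are also necessary whenever $n\equiv2\pmod4$.
For example, when $n\equiv30\pmod{32}$ we must have $s_j\geq1$ for all $j\leq\min(30,m)$.

The inequalities $s_j\geq0$ alone can be sufficient only when $n\in\{4,8,16\}$.
To see this, take the admissible vector with $h_1=\cdots=h_m=0$ and $h_d=1+(-1)^m$.
It has $\epsilon=1$, $s_m=1$, and $s_j=0$ for $j<m$.
By Proposition \ref{T:Basic}, a manifold with this $h$-vector would have cohomology ring $\F_2[x]/(x^3)$ with $\deg x=m$.
Adams' theorem \cite{Adams} allows this only for $m\in\{1,2,4,8\}$.
For $n=8$ the vector describes a decomposition with $72$ facets of a manifold having the mod $2$ cohomology of $\HP^2$, and we do not know whether one exists.

The second statement of Theorem \ref{T:Betti} does not extend to all even dimensions, as $\CP^2$ and $\RP^2\times\HP^2$ show.
We do not know whether it holds in every dimension $n=2^l-2$ with $l\geq7$.
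If it does, then Theorem \ref{T:Main} and Corollary \ref{T:Minimal} hold in those dimensions with the same proofs.

\begin{thebibliography}{99}

\bibitem{Adams}
J. F. Adams, On the non-existence of elements of Hopf invariant one, \emph{Ann. of Math.} 72 (1960), 20--104.

\bibitem{Bjorner}
A. Bj\"orner, Posets, regular CW complexes and Bruhat order, \emph{European J. Combin.} 5 (1984), 7--16.

\bibitem{BK}
J. Browder and S. Klee, A classification of the face numbers of Buchsbaum simplicial posets, \emph{Math. Z.} 277 (2014); arXiv:1307.1548.

\bibitem{Browder}
W. Browder, \emph{Surgery on Simply-Connected Manifolds}, Springer, 1972.

\bibitem{Davis}
D. M. Davis, The antiautomorphism of the Steenrod algebra, \emph{Proc. Amer. Math. Soc.} 44 (1974), 235--236.

\bibitem{Gagliardi}
C. Gagliardi, On the genus of the complex projective plane, \emph{Aequationes Math.} 37 (1989), 130--140.

\bibitem{Hoekzema}
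R. S. Hoekzema, Manifolds with odd Euler characteristic and higher orientability, \emph{Int. Math. Res. Not.} (2020); arXiv:1704.06607.

\bibitem{MMP}
H. Maeda, M. Masuda and T. Panov, Torus graphs and simplicial posets, \emph{Adv. Math.} 212 (2007), 458--483.

\bibitem{Masuda}
M. Masuda, $h$-vectors of Gorenstein* simplicial posets, \emph{Adv. Math.} 194 (2005), 332--344.

\bibitem{Milnor}
J. Milnor, The Steenrod algebra and its dual, \emph{Ann. of Math.} 67 (1958), 150--171.

\bibitem{Murai}
S. Murai, Face vectors of simplicial cell decompositions of manifolds, \emph{Israel J. Math.} 195 (2013), 187--213. Statements are numbered as in arXiv:1010.0319.

\bibitem{NS}
I. Novik and E. Swartz, Socles of Buchsbaum modules, complexes and posets, \emph{Adv. Math.} 222 (2009), 2059--2084.

\bibitem{Stanley}
R. P. Stanley, $f$-vectors and $h$-vectors of simplicial posets, \emph{J. Pure Appl. Algebra} 71 (1991), 319--331.

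\end{thebibliography}

\end{document}
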